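\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}

\title[Local boundedness without iteration]{Local boundedness for the parabolic fractional $p$-Laplacian without iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Str\"omqvist's supremum estimate for subsolutions of parabolic fractional $p$-Laplace equations with measurable kernels, $p>2$. We test the equation once, with a function that blows up along an explicit barrier, and estimate the result pointwise. No Caccioppoli inequality, Sobolev inequality or iteration is used. The proof gives a stronger estimate, in which the solution enters only through its time-integrated tail.
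\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge1$, $p>2$ and $0<s<1$. We consider the equation
\[
\partial_tu(x,t)+\mathrm{P.V.}\int_{\R^n}|u(x,t)-u(y,t)|^{p-2}\bigl(u(x,t)-u(y,t)\bigr)K(x,y,t)\,dy=0,
\]
where $K$ is measurable and $\Lambda^{-1}\le K(x,y,t)|x-y|^{n+sp}\le\Lambda$. Put
\[
\E_t(u,\varphi)=\iint_{\R^n\times\R^n}|u(x)-u(y)|^{p-2}\bigl(u(x)-u(y)\bigr)\bigl(\varphi(x)-\varphi(y)\bigr)K(x,y,t)\,dx\,dy .
\]
Symmetrizing $K$ in $(x,y)$ does not change $\E_t$, so we assume that $K$ is symmetric.

Let $B$ be a ball and $I$ a bounded open interval. We call $u:\R^n\times I\to\R$ a \emph{subsolution} in $B\times I$ if $u\in L^p(I;W^{s,p}(B))$, the function $|u|^{p-1}(1+|x|)^{-n-sp}$ is integrable on $\R^n\times I$, and
\begin{equation}\label{weak}
\int_I\E_t(u,\varphi)\,dt\le\int_I\int_Bu\,\partial_t\varphi\,dx\,dt
\end{equation}
for all nonnegative $\varphi\in L^p(I;W^{s,p}(\R^n))$ with compact support in $B\times I$ such that $\varphi$ and $\partial_t\varphi$ are bounded. This class contains the subsolutions of \cite{St}. All suprema are essential. Positive constants $c,C,C_0,C_1,\dots$ depend only on $n,s,p,\Lambda$.

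\subsection*{Known results}
Let $Q=B_R(x_0)\times(t_0-T_0,t_0)$ and $\sigma Q=B_{\sigma R}(x_0)\times(t_0-\sigma^{sp}T_0,t_0)$. The main theorem of Str\"omqvist \cite[Theorem 1.1]{St} states that a nonnegative subsolution in $2Q$ satisfies, for all $0<\sigma<1$,
\begin{equation}\label{St}
\sup_{\sigma Q}u\le\frac{C}{(1-\sigma)^\alpha}\left[\Bigl(\frac{R^{sp}}{T_0}\Bigr)^{\frac1{p-2}}+\frac{T_0}{R^{sp}}S^{p-1}+\frac{T_0}{R^{sp}}M^{p-1}\right].
\end{equation}
Here $S=\operatorname{Tail}_\infty(u_+;x_0,\sigma R,t_0-T_0,t_0)$ and $M$ are given by
\[
S^{p-1}=(\sigma R)^{sp}\sup_{t}\int_{|y-x_0|>\sigma R}\frac{u_+(y,t)^{p-1}}{|y-x_0|^{n+sp}}\,dy,
\qquad
M=\sup_{t}\frac1{|B_R|}\int_{B_R(x_0)}u_+(x,t)\,dx,
\]
with suprema over $t_0-T_0<t<t_0$. The exponent given in \cite{St} is $\alpha=(n+sp)(n+sp+sn)/(sp)$. The proof there uses Caccioppoli inequalities for powers of $u$, a parabolic Sobolev inequality, Moser iteration, and two applications of an iterative absorption lemma.

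Later work weakened the hypotheses. Ding, Zhang and Zhou \cite{DZZ} allowed $p>1$ and source terms. Byun and Kim \cite{BK} replaced the supremum in time in the tail by an integral norm. The time-integrated tail was reached by Kassmann and Weidner \cite{KW} for $p=2$, and for $p\ne2$ by Kumagai, Wang and Zhang \cite{KWZ} and by Kar and Tewary \cite{KT} (the latter on the Heisenberg group). These proofs, and all others known to us, combine a Caccioppoli inequality, a Sobolev inequality and an iteration of De Giorgi or Moser type.

\subsection*{What is new}
We use none of these three tools. We prove the following theorem directly from \eqref{weak}.

\begin{theorem}\label{main}
Let $u$ be a subsolution in $B_{2r}\times(0,T)$, of any sign, and put
\[
\T(t)=\int_{|y|>r}\frac{u_+(y,t)^{p-1}}{|y|^{n+sp}}\,dy .
\]
Let $\ell$ and $N$ be chosen in either of the following ways:
\begin{enumerate}
\item[(i)] $\ell=r$ and $N=0$;
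\item[(ii)] $0<\ell\le r$ and $N=\ell^{-n}\sup_{0<t<T}\int_{B_{2r}}u_+(x,t)\,dx<\infty$.
\end{enumerate}
Then for a.e.\ $(x,t)\in B_r\times(0,T)$,
\[
u(x,t)\le C\left[\Bigl(\frac{\ell^{sp}}{t}\Bigr)^{\frac1{p-2}}+N+\int_0^t\T(\tau)\,d\tau\right].
\]
\end{theorem}

\begin{corollary}\label{cor}
Every subsolution in $2Q$ satisfies \eqref{St} for all $0<\sigma<1$, with $C$ independent of $\sigma$ and with
\[
\alpha=\frac{n}{n(p-2)+sp}.
\]
\end{corollary}

This exponent is smaller than the one in \cite{St}, so Corollary \ref{cor} contains Str\"omqvist's theorem. It is uniform as $\sigma\to0$, and it needs no sign condition and no relation between $sp$ and $n$. For solutions, it applies to both $u$ and $-u$.

In case (i) the bound involves no norm of $u$ over $B_r$. Case (ii) serves only to obtain the value of $\alpha$ above. Two known results are close to (i). One is V\'azquez's universal bound $Ct^{-1/(p-2)}$ for zero exterior data \cite{V}. The other is Prasad's point-to-moment estimate \cite[Section 4.2]{P}, which is derived from the continuity theory for locally bounded solutions. Unlike several of the papers above, we do not treat $p\le2$.

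\subsection*{The idea, and credit}
We choose a barrier $b$ that is infinite at the initial time and near the lateral boundary. We test with $\eta=g(u/b)$, where $g$ vanishes below $1$ and, up to a truncation, has a pole at $2$. This gives a differential inequality for a quantity $Y(t)$ whose boundedness forces $u\le2b$. At each point $x$ there are two possibilities. If $\eta\le\eta(x)/2$ on half of a small ball around $x$, these interactions absorb the error at $x$. If not, the bound on $Y$ itself shows that the error at $x$ is harmless.

Several ingredients have precedents. Interactions with points where the solution is smaller are exploited in \cite{Si,CCV,Co}. Integrating the kernel over a set of known measure also underlies the proof of the Sobolev inequality in \cite[Section 6]{DPV}. Absorbing the tail by a time-dependent level is an idea of \cite{KW}. The convexity argument in Lemma \ref{test} goes back to \cite{AL}. For elliptic equations, a continuous form of De Giorgi's iteration appears in \cite{Ti,APT}.

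\section{Proof of Theorem \ref{main}}

Replacing $u$ by $u(rx,r^{sp}t)$ and $\ell$ by $\ell/r$, we may assume that $r=1$.

\subsection{The test function}
Put $q=n+3p$ and $m=2+n/s$. The function $\psi(x)=\min\{1,(5-3|x|)_+\}$ is $3$-Lipschitz, equals $1$ on $\overline B_{4/3}$, and vanishes outside $B_{5/3}$. For a constant $A\ge1$ to be chosen, define
\[
\lambda(t)=\Bigl(\frac{\ell^{sp}}t\Bigr)^{\frac1{p-2}},\qquad
k(t)=A\Bigl(\lambda(t)+N+\int_0^t\T\Bigr),\qquad
b(x,t)=\frac{k(t)}{\psi(x)^{q}}\in(0,\infty].
\]
We shall prove that $u\le2k$ in $B_1\times(0,T)$.

Fix an integer $j\ge1$. The constants $c,C,C_i$ below depend on neither $j$ nor $A$. Let
\[
H(z)=\min\Bigl\{j,\frac{(z-1)_+}{2-z}\Bigr\}\quad(z<2),\qquad H(z)=j\quad(z\ge2),\qquad g=H^m .
\]
Then $0\le H'\le(1+H)^2$. The function $g$ is bounded, Lipschitz and nondecreasing, and $g'=0$ outside $[1,2]$. Define
\[
f=\frac{u_+}b,\qquad \eta=g(f),\qquad G(x,t,z)=\int_0^zg\Bigl(\frac{\xi}{b(x,t)}\Bigr)d\xi,\qquad Y(t)=\int_{B_2}G(x,t,u)\,dx .
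\]
The function $G$ is nonnegative and convex in $z$, and $\partial_zG(x,t,u)=\eta$. Both $\eta$ and $G$ vanish where $\psi=0$.

Where $\psi>0$, the derivative of $G$ in $t$ at fixed $z$ is
\[
G_t=-\partial_tb\int_0^{z/b}\xi g'(\xi)\,d\xi,\qquad
-\partial_tb=A\psi^{-q}\Bigl(\frac{\ell^{-sp}\lambda^{p-1}}{p-2}-\T\Bigr).
\]
The integral lies between $g(z/b)$ and $2g(z/b)$. If it is nonzero, then $z>b\ge A\lambda\psi^{-q}$, and so $A\psi^{-q}\lambda^{p-1}\le A^{2-p}z^{p-1}$. Hence
\begin{equation}\label{Gt}
G_t(x,t,z)\le g(z/b)\bigl(CA^{2-p}\ell^{-sp}z_+^{p-1}-A\psi^{-q}\T\bigr).
\end{equation}
Formally, testing with $\eta$ gives $Y'\le F$, where
\[
F(t)=\int_{B_2}G_t(x,t,u)\,dx-\E_t(u,\eta).
\]
The first lemma is the routine justification of this.

\begin{lemma}\label{test}
We have $F_+\in L^1(0,T)$, and $Y(t)\le\int_0^tF_+$ for a.e.\ $t$.
\end{lemma}

\begin{proof}
Lipschitz cutoffs, and composition with Lipschitz functions vanishing at $0$, preserve $W^{s,p}$. Since $1/k$ is bounded, $\eta=g(u\psi^q/k)$ lies in $L^p(0,T;W^{s,p}(\R^n))$. It is also bounded and supported in $\overline B_{5/3}$. So the integrand of $\E_t(u,\eta)$ is integrable in $(x,y,t)$: use H\"older's inequality on $B_2\times B_2$, and the weighted integrability of $|u|^{p-1}$ elsewhere. Together with \eqref{Gt}, this gives $F_+\in L^1(0,T)$.

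Let $0\le\chi\in C_c^\infty(0,T)$. For small $\tau>0$, use $\varphi_\tau(t)=\tau^{-1}\int_t^{t+\tau}\chi\eta$ in \eqref{weak}. We suppress $x$. Shifting the time variable and using the convexity of $G$, we get
\begin{align*}
\int\E_t(u,\varphi_\tau)\,dt
&\le\iint\chi(t)\,\eta(t)\,\frac{u(t-\tau)-u(t)}\tau\,dx\,dt\\
&\le\iint\chi(t)\,\frac{G(t,u(t-\tau))-G(t,u(t))}\tau\,dx\,dt\\
&=\iint\frac{(\chi G)(t+\tau,u(t))-(\chi G)(t,u(t))}\tau\,dx\,dt .
\end{align*}
Let $\tau\to0$. The $\varphi_\tau$ are uniformly bounded, are supported in $\overline B_{5/3}$, and converge to $\chi\eta$ in $L^p(0,T;W^{s,p}(\R^n))$. So the left side tends to $\int\chi\,\E_t(u,\eta)\,dt$. By \eqref{Gt}, the last integrand is bounded above by a fixed multiple of $(u_++u_+^{p-1})\one_{B_2}$. Fatou's lemma gives $-\int\chi'Y\le\int\chi F_+$. Thus $Y(t)-\int_0^tF_+$ agrees a.e.\ with a nonincreasing function.

Finally,
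\[
Y(t)\le j^m\int_{B_2\cap\{u>k\}}u\,dx\le j^mk^{2-p}\int_{B_2}u_+^{p-1}dx\le j^m\ell^{-sp}\,t\int_{B_2}u_+^{p-1}dx .
\]
So $Y(t)/t$ is integrable, and the essential lower limit of $Y$ at $t=0$ is zero. The lemma follows.
\end{proof}

\subsection{The pointwise estimate}

\begin{lemma}\label{key}
If $A=A(n,s,p,\Lambda)$ is large enough, then $F(t)\le A\T(t)$ for a.e.\ $t$ at which $Y(t)\le k(t)$.
\end{lemma}

\begin{proof}
Fix such a $t$. We write $u,\psi,b,f,\eta$ for values at $x$, and $u_y,\psi_y,b_y,f_y,\eta_y$ for values at $y$. By the symmetry of $K$,
\[
F=\int_{\{\eta>0\}}(G_t+2I_--2I_+)\,dx,\qquad I_\pm(x)=\int_{\R^n}(u-u_y)_\pm^{p-1}(\eta-\eta_y)_+K\,dy,
\]
where $a_\pm=\max\{\pm a,0\}$. We claim that, for large $A$,
\begin{equation}\label{goal}
G_t+2I_--2I_+\le Cu^{p-1}\one_{\{|x|>1\}}\qquad\text{a.e.\ on }\{\eta>0\}.
\end{equation}
On this set $|x|<5/3$ and $u>b\ge k$. So integrating \eqref{goal} gives $F\le C\T$, and the lemma follows on taking $A\ge C$.

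Fix $x$ with $\eta>0$, and put
\[
h=H(f),\qquad L=\frac{2m(1+h)^2}h\ge1 .
\]
Since $\eta=h^m$ and $g'\le mH^{m-1}(1+H)^2$, we have
\begin{equation}\label{slope}
g'\le L\eta/2\quad\text{wherever }g\le\eta .
\end{equation}
For $y$ in the ball $U=B_{\psi/6}(x)$ we have $|\psi_y/\psi-1|\le3|x-y|/\psi\le1/2$. Therefore
\[
c\le b_y/b\le1+\theta,\qquad\text{where }\theta=C_0|x-y|/\psi .
\]
Suppose that $y\in U$ and $\eta_y<\eta$, so that $0\le f_y<\min\{f,2\}$. Then, using \eqref{slope},
\[
\eta-\eta_y\le\frac{L\eta}2\bigl(\min\{f,2\}-f_y\bigr)\le L\eta\Bigl(1-\frac{f_y}f\Bigr),
\qquad
\frac{u_y}u\le\frac{f_y}f\,\frac{b_y}b\le\frac{f_y}f+\theta .
\]
Combining these gives
\begin{equation}\label{two}
\frac{\eta-\eta_y}{L\eta}\le\frac{u-u_y}u+\theta\qquad\text{if }y\in U\text{ and }\eta_y<\eta .
\end{equation}

\smallskip\noindent\emph{Step 1: the error $I_-$.}
A point $y$ contributes to $I_-$ only if $u_y>u$ and $\eta_y<\eta$. This forces $b_y>b$, and hence $|y|>4/3$.

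If $y\in U$, then $|x|>1$, and \eqref{two} gives $u_y-u\le\theta u$ and $\eta-\eta_y\le\theta L\eta$. Moreover $\int_U\theta^pK\,dy\le C\psi^{-sp}$, because $s<1$.

If $y\notin U$, then $|y|\le|x-y|+2\le13|x-y|/\psi$. So the integrand of $I_-$ is at most $C\eta\,\psi^{-n-sp}u_y^{p-1}|y|^{-n-sp}$. Since $q\ge n+sp$, the two cases give
\begin{equation}\label{s1}
2I_-\le W+C_1\eta\,\psi^{-q}\T,\qquad\text{where }W=C_1L\eta\,\psi^{-sp}u^{p-1}\one_{\{|x|>1\}} .
\end{equation}

\smallskip\noindent\emph{Step 2: the time derivative and the tail.}
We first show that
\begin{equation}\label{far}
I_+\ge\eta\,(c\,\ell^{-sp}u^{p-1}-C\T).
\end{equation}
In case (i), integrate only over $y\in B_4\setminus B_3$. There $\eta_y=0$, $K\ge c$, and $(u-u_y)_+^{p-1}\ge2^{2-p}u^{p-1}-(u_y)_+^{p-1}$. This gives \eqref{far}.

In case (ii), Chebyshev's inequality gives $|\{y\in B_2:u_y>k/2\}|\le2\ell^n/A$. So for large $A$, we have $u_y\le k/2$ on at least half of $B_{\ell/3}(x)\subset B_2$. There $\eta_y=0$, $u-u_y\ge u/2$ and $K\ge c\,\ell^{-n-sp}$. This again gives \eqref{far}.

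Now compare \eqref{far} with \eqref{Gt}. Since $p>2$ and $\psi\le1$, for large $A$ we obtain
\begin{equation}\label{s2}
G_t+C_1\eta\,\psi^{-q}\T\le I_+ .
\end{equation}

\smallskip\noindent\emph{Step 3: the dichotomy.}
By \eqref{s1} and \eqref{s2}, the claim \eqref{goal} follows from
\begin{equation}\label{s3}
W\le I_++Cu^{p-1}\one_{\{|x|>1\}} .
\end{equation}
Let $V=B_\rho(x)$ with $\rho=\ep\psi L^{-1/s}$, where $\ep\le\min\{1/6,1/(4C_0)\}$. Then $V\subset U$, and $\theta\le1/(4L)$ on $V$.

Suppose first that $\eta_y\le\eta/2$ on at least half of $V$. For such $y$, \eqref{two} gives $u-u_y\ge u/(4L)$. Hence
\[
I_+\ge c\,(u/L)^{p-1}\eta\,\rho^{-sp}=c\,\ep^{-sp}L\eta\,\psi^{-sp}u^{p-1},
\]
with $c$ independent of $\ep$. We now fix $\ep=\ep(n,s,p,\Lambda)$ so small that $c\,\ep^{-sp}\ge C_1$. Then $I_+\ge W$, and \eqref{s3} holds.

Otherwise $\eta_y>\eta/2$ on at least half of $V$. For such $y$, \eqref{slope} gives
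\[
G(y,t,u_y)=b_y\int_0^{f_y}g\ \ge\ \frac{2b_y}{L\eta}\int_{\{g\le\eta/2\}}gg'\ =\ \frac{b_y\eta}{4L}.
\]
By the hypothesis $Y\le k$ and the choice of $q$ and $m$,
\[
k\ge Y\ge c\,\rho^n\,\frac{b\eta}L\ge c\,k\,\psi^{-3p}\eta L^{1-m}.
\]
In terms of $h$, this says that
\[
\frac{h^{2m-1}}{(1+h)^{2m-2}}\le C\psi^{3p}.
\]
The left side tends to infinity with $h$, and $\psi\le1$. So $h\le C$, and then $h^{2m-1}\le C\psi^{3p}$. Since $m\ge2$,
\[
(L\eta)^3\le Ch^{3m-3}\le Ch^{2m-1}\le C\psi^{3p}.
\]
Thus $L\eta\,\psi^{-sp}\le C$, and \eqref{s3} holds again.
\end{proof}

\subsection{Conclusion}
Fix $A$ as in Lemma \ref{key}, and let $Z(t)=\int_0^tF_+$. Both $Z$ and $k$ are continuous on $(0,T)$, and $Z<k$ near $t=0$. Suppose that there is a first time $t_*$ with $Z(t_*)=k(t_*)$. By Lemma \ref{test}, $Y\le Z\le k$ a.e.\ in $(0,t_*)$. Lemma \ref{key} then gives
\[
Z(t_*)\le A\int_0^{t_*}\T<k(t_*),
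\]
a contradiction. Hence $Y\le Z<k$ a.e.\ in $(0,T)$.

Since $g=j^m$ on $[2,\infty)$ and $b=k$ on $B_1$, it follows that
\[
j^m\int_{B_1}\bigl(u(x,t)-2k(t)\bigr)_+dx\le Y(t)\le k(t)\qquad\text{for a.e.\ }t .
\]
The function $k$ does not depend on $j$. Letting $j\to\infty$ gives $u\le2k$ a.e.\ in $B_1\times(0,T)$, which proves Theorem \ref{main}. \qed

\section{Proof of Corollary \ref{cor}}

We may assume that $x_0=0$ and $S,M<\infty$. Put $r=\sigma R$ and $d=(R^{sp}/T_0)^{1/(p-2)}$. Then $T_0/R^{sp}=d^{2-p}$, and $\T\le r^{-sp}S^{p-1}$ on $(t_0-T_0,t_0)$.

Let $\sigma\le1/2$. Apply Theorem \ref{main}(i) in $2\sigma Q\subset Q$. At points of $\sigma Q$, the time elapsed since the bottom of $2\sigma Q$ lies between $(2^{sp}-1)\sigma^{sp}T_0$ and $2^{sp}\sigma^{sp}T_0$. Hence
\[
\sup_{\sigma Q}u\le C(d+d^{2-p}S^{p-1}),
\]
which implies \eqref{St}.

Let $\sigma>1/2$. Apply Theorem \ref{main}(ii) in $B_{2r}\times(t_0-T_0,t_0)\subset2Q$, with $\ell=(1-\sigma)^{\alpha/n}r$. At points of $\sigma Q$, the elapsed time $t$ satisfies $c(1-\sigma)T_0\le t\le T_0$. Since $\alpha sp/n-1=-\alpha(p-2)$, we get
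\[
(\ell^{sp}/t)^{1/(p-2)}\le C(1-\sigma)^{-\alpha}d .
\]
H\"older's inequality on $B_{2r}\setminus B_r$ gives $\int_{B_{2r}}u_+\,dx\le Cr^n(M+S)$, so $N\le C(1-\sigma)^{-\alpha}(M+S)$. Therefore
\[
\sup_{\sigma Q}u\le C(1-\sigma)^{-\alpha}(d+M+S)+Cd^{2-p}S^{p-1}.
\]
Finally, $X\le d+d^{2-p}X^{p-1}$ for every $X\ge0$. Taking $X=M$ and $X=S$ gives \eqref{St}. \qed

\end{document}
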